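\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathfrak A}
\newcommand{\C}{\mathfrak C}
\newcommand{\E}{\mathfrak E}
\newcommand{\F}{\mathfrak F}
\newcommand{\K}{\mathfrak K}
\renewcommand{\L}{\mathfrak L}
\newcommand{\M}{\mathfrak M}
\renewcommand{\P}{\mathfrak P}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\R}{\mathfrak R}
\newcommand{\T}{\mathfrak T}
\newcommand{\U}{\mathfrak U}
\newcommand{\I}{\mathfrak I}
\newcommand{\sD}{\mathsf D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\Ainfty}{$\mathrm A_\infty$}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
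\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The generic fiber of a weakly curved algebra]
{Resolution of the diagonal and the generic fiber \\
of a weakly curved \Ainfty-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\Z$-graded weakly curved \Ainfty-algebra whose
special fiber has cohomology bounded above has enough modules,
provided that either its special fiber or its generic fiber is
homologically smooth.
The diagonal bimodule is then a direct summand, over the base ring or
generically, of a finite extension of external tensor products of
unobstructed twisted complexes of infinite rank.
The base can be the Novikov ring or a ring of mixed characteristic.
It follows that the semiderived category of such an algebra is torsion
if and only if its Hochschild cohomology is.
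We also show that every $\Z/2$-graded deformation of a connected,
smooth and proper $\Z$-graded algebra has enough modules for
a suitable value of the potential, which is unique over a domain.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{{}}
The derived category of a DG-algebra is generated by the free module.
A curved algebra has no free module, and there is no evident reason
why it should have any interesting modules at all.

Positselski~\cite{Pweak} developed the homological algebra of
\emph{weakly curved} \Ainfty-algebras, which are defined over
a complete local ring and become uncurved modulo the maximal ideal.
He found that their semiderived categories behave in two opposite ways.
Over $k[[t]]$, it can happen that all morphisms are killed by~$t$, or
even that the category vanishes (\cite[Examples~5.3.6
and~6.6.1]{Pweak}, following~\cite{KLN}).
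It can also happen that some Hom module is nonzero and
free~\cite[Example~6.6.2]{Pweak}.
Discussing the intended applications to Floer theory
in~\cite[Section~0.23]{Pweak}, he pointed out two limitations.
The Novikov ring is not covered, and nothing guarantees that
the category of modules is nontrivial.

In this paper we decide when nontorsion modules exist, for
$\Z$-graded algebras satisfying a boundedness and a smoothness
condition, over a class of rings including the Novikov ring.

\subsection{{}}
Let us call the category obtained by inverting~$t$ in all the Hom
modules the \emph{generic fiber} of the category of modules
(cf.~\cite{HMS}).
This is the category one is usually after.
Floer cohomology becomes invariant under Hamiltonian isotopy only over
the Novikov field, and in deformation theory the generic fiber stands
for the general member of a family.

The generators that are normally used disappear in it.
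The compact generator of~\cite[Theorem~5.3.3]{Pweak} is killed by~$t$.
Lowen and Van den Bergh~\cite{LV}, and Blanc, Katzarkov, and
Pandit~\cite{BKP}, showed that a curved formal deformation of
a DG-algebra with cohomology bounded above can be replaced by
an uncurved one.
Their uncurved algebra is the endomorphism algebra of a module killed
by~$t$, so it becomes acyclic when $t$ is inverted.
The filtered derived categories of Lehmann and Lowen~\cite{LL} consist
of torsion modules by definition.

In Floer theory one looks for modules by solving the Maurer--Cartan
equation for a bounding cochain~\cite{FOOO}, and assumes that there are
enough solutions.
Hochschild homology makes sense without this assumption~\cite{Cho}.
For example, Ganatra and Sheridan~\cite[Section~1.3]{GS} keep
the bulk-deformed Fukaya category curved, observing that the category
of bounding cochains may lose all its nontrivial objects under a bulk
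deformation, even when it was well-behaved before.

\subsection{{}}
The following familiar example shows what one can hope for.
Let $\A$ be the exterior algebra on two generators
$\theta_1$,~$\theta_2$ of degree~$1$ over $k[[t]]$, with the curvature
$t\theta_1\theta_2$.
A bounding cochain $X_1\theta_1+X_2\theta_2$ with matrix coefficients
has to satisfy $[X_1,X_2]=\pm t$.
In characteristic~$0$ there are no solutions of finite positive rank,
but there are solutions of infinite rank.
So we allow twisted complexes of any rank; up to homotopy equivalence,
these are the same thing as modules.

There is one obvious constraint.
The Hochschild cohomology $\HH^*(\A)$ acts on every module, so
the generic fiber vanishes whenever $\HH^*(\A)$ is torsion.
The problem is the converse.
Hochschild cohomology is computed from the diagonal \emph{bi}module,
which always exists, and one has to get from it to one-sided modules.

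\subsection{{}}
Let $\A$ be a $\Z$-graded weakly curved \Ainfty-algebra over a complete
ring~$\R$, whose special fiber $A$ has $H^i(A)=0$ for $i\gg0$.
We construct a left $\A$-module $\P$ and a right $\A$-module $\Q$, and
prove the following two assertions.

\smallskip
\emph{If $A$ is homologically smooth, then the diagonal bimodule\/ $\A$
is a direct summand of a finite extension of direct sums of shifts of\/
$\P\bt\Q$} (Theorem~\ref{special-thm}).

\smallskip
\emph{If\/ $\R$ is $t$-adic and\/ $\A$ is smooth away from~$t$, then
the same holds after inverting~$t$} (Theorem~\ref{generic-thm}).

\smallskip
Smoothness away from~$t$ is a condition on the curved algebra itself,
and does not refer to any modules.
For an algebra of finite rank it follows from a nondegeneracy property
of the Mukai pairing (Proposition~\ref{mukai-prop}), which is
the algebraic counterpart of Abouzaid's generation
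criterion~\cite{Ab}.

\subsection{{}}
In both situations it follows that the one module $\P$ generates
the generic fiber in a bounded number of steps, if tensor products with
complexes are allowed.
It also follows that \emph{the generic fiber vanishes if and only if
the Hochschild cohomology is torsion} (Corollary~\ref{criterion}).
Thus the obvious constraint is the only one.

The Hochschild cohomology is rarely torsion.
It is not when $A$ is smooth, nonzero, and has no Hochschild cohomology
in negative degrees.
In characteristic~$0$, it is not for any formal deformation of a smooth
and proper algebra with nonzero Hochschild homology
(Section~\ref{nontorsion-sect}).

\subsection{{}}
For $\Z/2$-graded algebras one has to allow modules with a scalar
curvature, called the \emph{potential}.
Let $A$ be a smooth and proper $\Z$-graded algebra with $\HH^{<0}(A)=0$
and $\HH^0(A)=k$.
We show that \emph{every\/ $\Z/2$-graded weakly curved deformation
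of~$A$ has a potential $\lambda$ whose modules resolve the diagonal,
and that the modules with any other potential~$\mu$ are killed by
a fixed power of\/ $\lambda-\mu$} (Theorem~\ref{potential-thm}).

This applies to the situation considered in~\cite{GS}.
If the small Fukaya category of a connected Calabi--Yau manifold is
smooth, then its Hochschild cohomology is the quantum
cohomology~\cite[Section~1.4]{GS}, so a strictly unital minimal model
of a generator satisfies our assumptions.
Hence every bulk deformation has enough weakly unobstructed twisted
complexes, provided that infinite ones are admitted.

\subsection{{}}
The first step of the proof uses known ideas.
One kills the positive cohomology of the free $A$-module by attaching
cells, as in the construction of weight structures, or
co-t-structures~\cite{Bon,Pau}.
The resulting module has no positive self-extensions, so it extends to
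every deformation.
Avoiding curvature by means of such objects is an idea found in Lurie's
work~\cite[Section~5.3]{Lur} and, in the injective form, in the work of
Genovese, Lowen, and Van den Bergh~\cite{GLV}.
That a resolution of the diagonal by external tensor products is what
links a curved algebra with its category of modules was understood by
Polishchuk and Positselski~\cite{PP}, who used it as a hypothesis.

Our contribution is to show that these particular modules do provide
a finite resolution.
There is always an infinite one, but that says nothing about
the generic fiber, since a completed infinite sum of torsion modules
need not be torsion.
When only the generic fiber is smooth, finiteness cannot be checked
modulo~$t$.
We show instead that a certain multiple of the obstruction to
finiteness is infinitely divisible by~$t$, and conclude as in
Nakayama's lemma for contramodules~\cite[Lemma~1.3.1]{Pweak}.

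\subsection{{}}
We do not settle the general $\Z/2$-graded case.
In particular, we do not know whether nontorsion Hochschild cohomology
implies the existence of a nontorsion module, for some potential and
after some extension of the base, when the special fiber is smooth and
proper but only $\Z/2$-graded.
Nor do we claim that modules of finite rank exist.

\section{Modules and Bimodules}

\subsection{Coefficient rings}
Fix a field $k$, of any characteristic.
A \emph{coefficient ring} is a $\Z$-graded, graded-commutative ring
$\R$ with $\R^i=0$ for $i>0$, endowed with homogeneous ideals
$\R=\I_0\supset\I_1\supset\I_2\supset\dotsb$ such that
$$
 \I_1\I_n\subset\I_{n+1}\quad\text{and}\quad
 \R=\varprojlim\nolimits_n\R/\I_n,
$$
and with a $k$-algebra structure on $\R/\I_1$.
Projective limits are taken in each degree separately.
The quotients $V_n=\I_n/\I_{n+1}$ are graded $k$-vector spaces
concentrated in nonpositive degrees.

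Any pro-Artinian topological local ring with a countable base of
neighborhoods of zero, placed in degree~$0$, is a coefficient ring with
$\R/\I_1=k$; one refines a given base to obtain the ideals~$\I_n$.
The Novikov ring is a coefficient ring with $\I_n=(T^{n\epsilon})$,
for any $\epsilon>0$.
We say that $\R$ is \emph{$t$-adic} if $\I_n=(t^n)$ for a homogeneous
nonzerodivisor $t$ of even degree.

The \emph{free contramodule} on a graded set $X$ is
$\R[[X]]=\varprojlim_n(\R/\I_n)[X]$.
All maps between free contramodules are assumed to be $\R$-linear and
compatible with the reductions modulo~$\I_n$.
Direct sums and tensor products are completed, so that
$\R[[X]]\ot\R[[Y]]=\R[[X\times Y]]$.

\subsection{Weakly curved algebras and their modules}
\label{modules-sect}
A \emph{weakly curved algebra} over $\R$ is a strictly unital curved
\Ainfty-algebra $\A=\R[[X]]$, with $1\in X$, whose reduction
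modulo~$\I_1$ has the form $A\ot_k\R/\I_1$ for an uncurved
\Ainfty-algebra $A=k[X]$.
We call $A$ the \emph{special fiber} of~$\A$.
When $\R/\I_1=k$, this is the definition of~\cite[Section~7.2]{Pweak}.
Over the Novikov ring it includes the strictly unital gapped filtered
algebras of~\cite{FOOO}, with $\epsilon$ small enough.
The algebra $A$ is \emph{smooth} if it is perfect as a bimodule over
itself, and \emph{proper} if $H^*(A)$ is finite-dimensional.

By a \emph{module} or a \emph{bimodule} over $\A$ we mean a strictly
unital \Ainfty-module or bimodule whose underlying contramodule is
free.
Set $\T=\bigoplus_{n\ge0}(\A/\R)[1]^{\ot n}$.
The complexes of strictly unital morphisms of left modules and of
bimodules have the underlying graded groups
$$
 \Hom_\R(\T\ot\L,\,\M)\quad\text{and}\quad
 \Hom_\R(\T\ot\L\ot\T,\,\M).
$$
We denote either complex by $\Hom(\L,\M)$, and its cohomology by
$\Ext^*(\L,\M)$.
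The homotopy categories $\sD(\A)$ of left modules and
$\sD(\A\text{--}\A)$ of bimodules are triangulated and have direct
sums.

For $\R=k$ these are the usual derived categories of modules and
bimodules over any DG-algebra quasi-isomorphic to~$A$
(see~\cite{Lef} or~\cite[Section~7]{Pkoszul}).
For a pro-Artinian local ring, $\sD(\A)$ is the semiderived
category~\cite[Theorem~7.3.1]{Pweak}.
Given a homogeneous $t\in\R$, the \emph{generic fiber}
$\sD(\A)[t^{-1}]$ has the same objects as $\sD(\A)$ and the graded
groups of morphisms $\Ext^*(\L,\M)[t^{-1}]$.

A module or bimodule $\M=\R[[Y]]$ is called \emph{gapped} if its
reduction modulo $\I_1$ has the form $M\ot_k\R/\I_1$ for a module or
bimodule $M=k[Y]$ over~$A$.
Then $M$ is the \emph{special fiber} of~$\M$.
When $\R/\I_1=k$, this is no restriction.

\subsection{Lifting lemmas}
We will use the following observation several times.

\begin{lem}\label{tower}
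Let\/ $0=C_0\leftarrow C_1\leftarrow C_2\leftarrow\dotsb$ be surjective
morphisms of complexes, with the kernels $G_n=\ker(C_{n+1}\to C_n)$ and
the projective limit~$C$.
If $H^i(G_n)=0$ for all $n\ge0$, then $H^i(C)=0$.
If $H^{i+1}(G_n)=0$ for all $n\ge1$, then every cocycle of degree~$i$
in $C_1$ lifts to a cocycle in~$C$.
\end{lem}

\begin{proof}
Suppose a cocycle of degree $i$ in $C$ vanishes in~$C_n$.
Its image in $G_n$ is a coboundary.
So it can be made to vanish in $C_{n+1}$ by subtracting
the differential of an element vanishing in~$C_n$.
The sum of these elements converges, which proves the first assertion.
For the second one, apply the first to the kernel of $C\rarrow C_1$.
\end{proof}

\begin{lem}\label{lifting}
The following holds for left modules, right modules, and bimodules.
In parts \textup{(a--c)}, $V$ ranges over the graded $k$-vector spaces
concentrated in nonpositive degrees.
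\par\textup{(a)} Let\/ $\L$ and\/ $\M$ be gapped, with the special
fibers $L$ and~$M$.
If\/ $\Ext^i(L,M\ot_kV)=0$ for all~$V$, then\/ $\Ext^i(\L,\M)=0$.
\par\textup{(b)} In the same setting, if\/ $\Ext^1(L,M\ot_kV)=0$ for
all~$V$, then every closed morphism $L\rarrow M$ of degree~$0$ lifts to
a closed morphism\/ $\L\rarrow\M$.
\par\textup{(c)} If\/ $\Ext^2(M,M\ot_kV)=0$ for all~$V$, then $M$ is
the special fiber of a gapped module.
\par\textup{(d)} A closed morphism which is a homotopy equivalence
modulo\/~$\I_1$ is a homotopy equivalence.
\par\textup{(e)} A gapped module with the special fiber $M$ is homotopy
equivalent to a gapped module on\/ $\R[[Y]]$, where $Y$ is
a homogeneous basis of $H^*(M)$.
\end{lem}

\begin{proof}
The complex $\Hom(\L,\M)$ is the projective limit of the similar
complexes over the rings $\R/\I_n$.
The transition maps are surjective, with the kernels
$\Hom(L,M\ot_kV_n)$.
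So (a) and~(b) follow from Lemma~\ref{tower}.

Part~(c): given a module structure over $\R/\I_n$, $n\ge1$, lift its
structure maps to $\R/\I_{n+1}$ in any strictly unital way.
The left-hand sides of the \Ainfty-equations form a cocycle of
degree~$2$ in $\Hom(M,M\ot_kV_n)$.
Changing the lifting changes it by an arbitrary coboundary, so it can
be made to vanish.
It remains to pass to the limit.

Part~(d): the cone has an endomorphism $h$ with $dh\equiv\id$
modulo~$\I_1$.
Since $\I_1^n\subset\I_n$, the closed endomorphism $dh$ is invertible.
Then $h(dh)^{-1}$ is a contracting homotopy.

Part~(e) is the usual cancellation; we treat bimodules.
Write the complex $M$ as $H^*(M)\oplus U\oplus dU$, and lift this to
a decomposition $\M=\R[[Y]]\oplus\U\oplus\U'$.
The bimodule structure is a differential $d$ making $\T\ot\M\ot\T$
a CDG-bicomodule over the CDG-coalgebra~$\T$
(cf.~\cite[Section~7.2]{Pweak}).
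Its component $\T\ot\U\ot\T\rarrow\T\ot\U'\ot\T$ is a bicomodule map.
The leading term $\U\rarrow\U'$ of this map is invertible
modulo~$\I_1$, so the map is invertible.
Hence $\T\ot\U\ot\T$ and its image under~$d$ span a contractible
CDG-subbicomodule.
It splits off as a graded bicomodule, and the quotient is
$\T\ot\R[[Y]]\ot\T$.
The quotient map is the required homotopy equivalence.
\end{proof}

\subsection{Tensor products and Hochschild complexes}
\label{tensor-sect}
The standard constructions with \Ainfty-bimodules make sense in
the weakly curved case, with the same formulas.

For a left module $\P$ and a right module $\Q$, we denote by $\P\bt\Q$
the bimodule $\P\ot\Q$.
The tensor product $\L\ot_\A\M=\L\ot\T\ot\M$ is a DG-functor in each
argument and preserves direct sums.
The \emph{diagonal bimodule} is $\A$ itself.
The structure maps of a left module or a bimodule $\M$ define a closed
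\emph{multiplication} morphism
$$
 \A\ot_\A\M\rarrow\M.
$$
It is natural in $\M$ up to homotopy, and it is a homotopy equivalence.
Indeed, modulo $\I_1$ it is the bar resolution for an uncurved algebra,
and Lemma~\ref{lifting}(d) applies.
The same holds for right modules.
In particular, every left module is homotopy equivalent to the twisted
complex $\A\ot(\T\ot\M)$, which has infinite rank and zero curvature.

For a bimodule $\M$, let $C^*(\A,\M)=\Hom_\R(\T,\M)$ and
$C_*(\A,\M)=\M\ot\T$ be the Hochschild cochain and chain complexes.
Both are DG-functors of~$\M$; we write $\phi_*$ for the map induced by
a morphism~$\phi$.
The unit $1\in C^0(\A,\A)$ is a cocycle.
For a gapped bimodule $\M$, the map $\phi\longmapsto\phi_*(1)$ induces
an isomorphism
\begin{equation}\label{hh-ext}
 \Ext^*(\A,\M)\simeq\HH^*(\A,\M).
\end{equation}
This is classical over~$k$, and follows in general by applying
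Lemma~\ref{tower} to the cone.
So $\HH^*(\A)=\HH^*(\A,\A)$ is the graded endomorphism ring of
the diagonal bimodule.
Through the equivalence $\A\ot_\A\M\simeq\M$, it acts by natural
transformations of the identity functors of $\sD(\A)$ and
$\sD(\A\text{--}\A)$.

\section{Resolution of the Diagonal}

\subsection{Two unobstructed modules}\label{two-modules}
A complex is called \emph{connective} if its cohomology vanishes in
positive degrees.
Let $B$ be a DG-algebra over~$k$.
Let us say that a DG-module $F$ over $B$ has \emph{nonnegative cells}
if it is the union of DG-submodules $0=F_0\subset F_1\subset\dotsb$
whose successive quotients are direct sums of the modules $B[-i]$ with
$i\ge0$.

\begin{lem}\label{cells}
\textup{(a)} If $F$ has nonnegative cells and $M$ is connective, then\/
$\Ext^j(F,M)=0$ for $j>0$.
\par\textup{(b)} There is a connective DG-module $P\supset B$ such that
$P/B$ has nonnegative cells.
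\end{lem}

\begin{proof}
Part~(a): since $F$ is semifree, the groups in question are computed by
the complex $\Hom_B(F,M)=\varprojlim_n\Hom_B(F_n,M)$.
The kernels of the transition maps are products of the complexes
$M[i]$, $i\ge0$, so they are connective.
It remains to apply Lemma~\ref{tower}.

Part~(b): set $P_1=B$.
Choose cocycles representing a homogeneous basis of $H^{>0}(P_n)$, and
let $P_{n+1}$ be the cone of the corresponding morphism
$\bigoplus B[-j]\rarrow P_n$.
Then $P_{n+1}/P_n$ is a direct sum of the modules $B[1-j]$ with
$j\ge1$, and the map $H^{>0}(P_n)\rarrow H^{>0}(P_{n+1})$ is zero.
Take $P=\bigcup_nP_n$.
\end{proof}

Choose $B$ quasi-isomorphic to~$A$.
Let $P$ be a left module as in Lemma~\ref{cells}(b), and $Q$ a similar
right module.
By the K\"unneth formula, the bimodule $P\bt Q$ is connective.
Both $P\bt Q$ and its quotient by $B\bt B$ have nonnegative cells over
$B\ot_kB^{\mathrm{op}}$.
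Hence, for any connective bimodule~$M$,
\begin{equation}\label{box-properties}
\begin{gathered}
 \Ext^{>0}(P\bt Q,\,M)=0,\quad\text{and}\\
 \Ext^0(P\bt Q,\,M)\rarrow\Ext^0(B\bt B,\,M)=H^0(M)
 \quad\text{is surjective.}
\end{gathered}
\end{equation}
From now on we view $P$ and $Q$ as \Ainfty-modules over~$A$.

\begin{prop}\label{p-q}
For any weakly curved algebra\/ $\A$ with the special fiber~$A$, there
are gapped modules\/ $\P$ and\/ $\Q$ with the special fibers $P$
and~$Q$.
They are unique up to homotopy equivalence.
\end{prop}

\begin{proof}
If $V$ is concentrated in nonpositive degrees, then $P\ot_kV$ is
connective.
So $\Ext^{>0}(P,P\ot_kV)=0$ by Lemma~\ref{cells}(a), and similarly
for~$Q$.
Existence follows from Lemma~\ref{lifting}(c), and uniqueness from
Lemma~\ref{lifting}(b) and~(d).
\end{proof}

\subsection{Approximating the diagonal}
We say that a bimodule has \emph{length at most~$\ell$} if it is
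an iterated extension, in $\sD(\A\text{--}\A)$, of $\ell$ bimodules
each of which is a direct sum of shifts of $\P\bt\Q$.

\begin{prop}\label{approximation}
Assume that $H^i(A)=0$ for $i>c$.
Then for every $\ell\ge0$ there is a distinguished triangle of
bimodules
$$
 \K_\ell\rarrow\A\xrightarrow{\ f_\ell\ }\M_\ell\rarrow\K_\ell[1]
$$
in which\/ $\K_\ell$ has length at most~$\ell$, while\/ $\M_\ell$ is
gapped and its special fiber has no cohomology in degrees $>c-\ell$.
\end{prop}

\begin{proof}
Set $\M_0=\A$.
Suppose that $\M_\ell$ is constructed, and let $M_\ell$ be its special
fiber.
By~\eqref{box-properties}, there is a direct sum $\F$ of copies of
$(\P\bt\Q)[\ell-c]$, with the special fiber~$F$, and a closed morphism
$F\rarrow M_\ell$ that is surjective on $H^{c-\ell}$.
Also by~\eqref{box-properties}, one has $\Ext^1(F,M_\ell\ot_kV)=0$ for
all $V$ concentrated in nonpositive degrees.
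So Lemma~\ref{lifting}(b) lifts our morphism to a closed morphism
$\F\rarrow\M_\ell$.

Let $\M_{\ell+1}$ be its cone, which is gapped.
Neither $F$ nor $M_\ell$ has cohomology in degrees $>c-\ell$, and
the map on $H^{c-\ell}$ is surjective.
Therefore $H^i(M_{\ell+1})=0$ for $i\ge c-\ell$.
By the octahedron axiom, the fiber $\K_{\ell+1}$ of the composition
$\A\rarrow\M_\ell\rarrow\M_{\ell+1}$ is an extension of $\F$
by~$\K_\ell$.
\end{proof}

\subsection{Smooth special fiber}
It remains to show that the process can be stopped.

\begin{thm}\label{special-thm}
Let $A$ be a smooth \Ainfty-algebra over~$k$ with $H^i(A)=0$ for
$i\gg0$.
Then there is an integer~$\ell$ with the following property.
For any coefficient ring\/ $\R$ and any weakly curved algebra\/ $\A$
over\/ $\R$ with the special fiber~$A$, the diagonal bimodule\/ $\A$ is
a direct summand in\/ $\sD(\A\text{--}\A)$ of a bimodule of length at
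most~$\ell$.
\end{thm}

\begin{proof}
The bimodule $A$ is a direct summand of a finite extension of
the bimodules $(A\bt A)[j]$ with $|j|\le e$, for some~$e$.
Hence $\Ext^0(A,M)=0$ for every bimodule $M$ with $H^i(M)=0$ for
$i\ge-e$.
Take $\ell\ge c+e+1$ in Proposition~\ref{approximation}.
Then this vanishing applies to $M=M_\ell\ot_kV$ for all $V$
concentrated in nonpositive degrees.
By Lemma~\ref{lifting}(a), $\Ext^0(\A,\M_\ell)=0$.
So $f_\ell=0$, and the morphism $\K_\ell\rarrow\A$ has a section.
\end{proof}

\begin{ex}
The boundedness assumption cannot be dropped.
The algebra $A=k[x,x^{-1}]$ with $\deg x=2$ is smooth.
For its deformation over $k[[t]]$ with the curvature $tx$, the category
$\sD(\A)$ vanishes~\cite[Example~5.3.6]{Pweak}.
The diagonal bimodule does not vanish, because its special fiber does
not.
\end{ex}

\section{Smooth Generic Fiber}

In this section $\R$ is a $t$-adic coefficient ring.
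The special fiber of an algebra coming from compact Lagrangian
submanifolds is typically not smooth, and smoothness can be expected
only over the Novikov field.

\subsection{Nuclear cochains}
Let us call a Hochschild cochain with the coefficients in
$\A\ot_\A\A=\A\ot\T\ot\A$ \emph{nuclear} if, for every~$n$, there is
a finitely generated submodule $W\subset\T$ such that all the values of
the cochain belong to $\A\ot W\ot\A$ modulo~$t^n$.
We can always take $W$ to be spanned by finitely many words in
the basis elements of~$\A/\R$.
The same terminology applies to the coefficients in $\L\ot_\A\A$, for
any bimodule~$\L$.

We say that $\A$ is \emph{smooth away from~$t$} if, for some $a\ge0$,
the class $t^a\cdot1\in\HH^*(\A)$ is the image of a nuclear cocycle
under the multiplication $\A\ot_\A\A\rarrow\A$.

To justify the name, consider an uncurved algebra $A$ over a field, and
let $T$ be its bar construction.
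The bar resolution $A\ot T\ot A$ is the filtered union of its perfect
subbimodules $A\ot W\ot A$, where $W$ ranges over
the finite-dimensional subcoalgebras of $T$ preserved by
the differential.
So $A$ is smooth if and only if $1\in\HH^0(A)$ comes from a cocycle
with values in one of them.

\subsection{The divisibility argument}
The next lemma replaces the vanishing used in the proof of
Theorem~\ref{special-thm}.

\begin{lem}\label{divisibility}
Let\/ $\A$ be smooth away from~$t$, with the exponent~$a$.
Then there is an integer $e$ such that $t^a\HH^i(\A,\M)=0$ for all
$i\ge0$ and all gapped bimodules\/ $\M$ whose special fiber has no
cohomology in degrees $\ge-e$.
\end{lem}

\begin{proof}
Let $\sigma$ be a nuclear cocycle whose image is cohomologous to
$t^a\cdot1$.
Modulo $t^{a+1}$, its values belong to $\A\ot W\ot\A$, where $W$ is
spanned by finitely many words.
Choose $e\ge0$ so that all the subwords of these words have degree
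$\ge-e$ in~$\T$.
By Lemma~\ref{lifting}(e), and because $\R$ is concentrated in
nonpositive degrees, we may assume that the graded contramodule $\M$
itself vanishes in degrees~$\ge-e$.

For a bimodule $\L$, set $\mathsf B(\L)=\A\ot_\A\L\ot_\A\A$.
Let $\varepsilon_\L\colon\mathsf B(\L)\rarrow\L$ be the left
multiplication followed by the right one.
Since $1$ is a Hochschild cocycle, inserting it defines a closed strict
morphism
$$
 \iota\colon\A\ot_\A\A\rarrow\mathsf B(\A),\qquad
 x\ot v\ot y\longmapsto\sum_{v=v'v''}\pm\,x\ot v'\ot1\ot v''\ot y.
$$
By strict unitality, $\iota$ is a section of the left multiplication.
So $\varepsilon_\A\iota$ is the multiplication $\A\ot_\A\A\rarrow\A$.

Let $f_0\in C^i(\A,\M)$ be a cocycle, $i\ge0$.
By~\eqref{hh-ext}, it is cohomologous to $\phi_*(1)$ for a closed
morphism $\phi\colon\A\rarrow\M$ of degree~$i$.
As $\varepsilon$ is natural up to homotopy, the following cocycles are
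cohomologous:
\begin{equation}\label{cohomologous}
 t^af_0\ \sim\ \phi_*(\varepsilon_\A\iota)_*\sigma
 \ \sim\ (\varepsilon_\M)_*\bigl(\mathsf B(\phi)\iota\bigr)_*\sigma.
\end{equation}
The morphism $\mathsf B(\phi)\iota$ is strict, and is given by
the formula
$$
 x\ot v\ot y\longmapsto\sum_{v=v_1v_2v_3v_4}
 \pm\,x\ot v_1\ot\phi(v_2\ot1\ot v_3)\ot v_4\ot y.
$$
If $v$ is one of the words spanning~$W$, then every element
$\phi(v_2\ot1\ot v_3)\in\M$ has degree at least $i-e$, so it is zero.
Hence the cocycle $(\mathsf B(\phi)\iota)_*\sigma$ is divisible
by~$t^{a+1}$.
The quotient is a cocycle, because $t$ acts injectively on free
contramodules.

Thus \eqref{cohomologous} gives $t^af_0=t^{a+1}f_1+dh_0$, where $f_1$
is a cocycle of degree $i-\deg t\ge0$.
The same argument applies to~$f_1$.
Continuing, we find cocycles $f_j$ and cochains $h_j$ with
$t^af_j=t^{a+1}f_{j+1}+dh_j$ for all $j\ge0$.
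Since the complex $C^*(\A,\M)$ is $t$-adically separated and complete,
it follows that $t^af_0=d\bigl(\sum_{j\ge0}t^jh_j\bigr)$.
\end{proof}

\begin{thm}\label{generic-thm}
Let\/ $\A$ be a weakly curved algebra over a $t$-adic coefficient ring.
Assume that $H^i(A)=0$ for $i\gg0$ and that\/ $\A$ is smooth away
from~$t$, with the exponent~$a$.
Then the endomorphism $t^a\id$ of the diagonal bimodule factorizes in\/
$\sD(\A\text{--}\A)$ through a bimodule of finite length.
\end{thm}

\begin{proof}
Take $e$ from Lemma~\ref{divisibility} and $\ell\ge c+e+1$ in
Proposition~\ref{approximation}.
By the lemma and~\eqref{hh-ext}, one has $t^af_\ell=0$.
So $t^a\id$ factorizes through~$\K_\ell$.
\end{proof}

\subsection{The Mukai pairing}
Suppose that $\A$ has finite rank over~$\R$, and let
$\A^*=\Hom_\R(\A,\R)$ be the dual bimodule.
Then $C^*(\A,\A^*)$ is the complex of linear functions on $C_*(\A,\A)$.
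The \emph{Mukai pairing} of two Hochschild chains
$\alpha=\alpha_0[\alpha_1|\dotsb|\alpha_p]$ and
$\beta=\beta_0[\beta_1|\dotsb|\beta_q]$ is the supertrace of
the operator
\begin{equation}\label{mukai}
 x\longmapsto\sum\pm\,
 m\bigl(\alpha\dotsc\alpha_0\dotsc\alpha,\
 m(\alpha\dotsc\alpha,\,x,\,\beta\dotsc\beta_0\dotsc\beta),\
 \beta\dotsc\beta\bigr)
\end{equation}
on~$\A$.
Here the sum is taken over all the ways to distribute the entries of
$\alpha$ and $\beta$ in their cyclic orders
(see~\cite{Shk} and~\cite[Section~5]{She}).

A cycle $\alpha$ defines a class
$z_\alpha=\langle\alpha,-\rangle\in\HH^*(\A,\A^*)\simeq\Ext^*(\A,\A^*)$.
We call $\A$ \emph{nondegenerate} if, for some cycle~$\alpha$,
the morphism $z_\alpha\colon\A\rarrow\A^*$ becomes an isomorphism after
inverting~$t$.

\begin{prop}\label{mukai-prop}
A nondegenerate weakly curved algebra of finite rank is smooth away
from~$t$.
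So Theorem~\textup{\ref{generic-thm}} applies to it.
\end{prop}

\begin{proof}
Let $\E=\Hom_\R(\A\ot\T,\A)$ be the bimodule of morphisms $\A\rarrow\A$
with respect to the right action, its bimodule structure coming from
the left actions on the source and the target.
The multiplication $\A\ot_\A\A\rarrow\A$ is adjoint to the closed
morphism $\rho\colon\A\rarrow\E$ given by
$\rho(v'\ot y\ot v'')(x\ot w)=\pm\,m(v',y,v'',x,w)$.
Since $\A$ has finite rank, $\E=\Hom_\R(\T,\A^*\ot\A)$.
Moving a tensor factor inside the Hom gives a morphism of complexes
$$
 C_*(\A,\E)=\Hom_\R(\T,\A^*\ot\A)\ot\T\rarrow
 \Hom_\R(\T,\A^*\ot\T\ot\A)=C^*(\A,\A^*\ot_\A\A).
$$
Its image consists of nuclear cochains, because modulo $t^n$ a chain is
a finite sum of tensors.

Let $\sigma_\alpha$ be the image of the cycle $\rho_*\alpha$.
Explicitly,
$$
 \sigma_\alpha(w)=\sum\pm\,x^*\ot(\alpha\dotsc\alpha)\ot
 m(\alpha\dotsc\alpha_0\dotsc\alpha,\,x,\,w),
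$$
where $x$ and $x^*$ run over dual bases of $\A$ and~$\A^*$.
The multiplication $\A^*\ot_\A\A\rarrow\A^*$ is given by the transposed
operations of~$\A$.
So applying it to $\sigma_\alpha$ and evaluating on a chain $\beta$
gives the supertrace of a composition of two operations, one containing
$\alpha_0$ and the other containing~$\beta_0$.
This is the supertrace of~\eqref{mukai}.
Thus the image of $\sigma_\alpha$ is~$z_\alpha$, up to a sign depending
on the conventions.

By assumption, there is a closed morphism $\psi\colon\A^*\rarrow\A$
with $\psi_*z_\alpha\sim t^a\cdot1$ for some~$a$.
The morphism $\psi\ot\id\colon\A^*\ot_\A\A\rarrow\A\ot_\A\A$ replaces
a word in the middle factor by its subwords, so it takes nuclear
cochains to nuclear ones.
As the multiplication is natural up to homotopy,
$\pm(\psi\ot\id)_*\sigma_\alpha$ is the required cocycle.
\end{proof}

\begin{rem}
Let $\A$ be the Floer algebra of finitely many graded Lagrangian
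submanifolds, which may all be obstructed.
Suppose one has an open-closed map $\mathcal{OC}$ from $\HH_*(\A)$ to
the quantum cohomology with the two usual properties: it takes
the Mukai pairing to the intersection pairing up to sign, and
the linear function $\langle1,\mathcal{OC}(-)\rangle$ defines
an isomorphism $\A\simeq\A^*$ of some degree
(cf.~\cite[Section~1.4]{GS} and~\cite{AFOOO}).
If $1$ belongs to the image of $\mathcal{OC}$ over the Novikov field,
then $\A$ is nondegenerate and $\HH_*(\A)$ is not torsion.
By Theorem~\ref{generic-thm} and Corollary~\ref{criterion} below, there
is then an unobstructed infinite twisted complex of these Lagrangians
with nonzero Floer cohomology.
So under the generation criterion the existence of bounding cochains,
of infinite rank, becomes a conclusion.
We do not construct $\mathcal{OC}$ here.
\end{rem}

\section{Nontriviality of the Generic Fiber}

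\subsection{Consequences of the resolution}\label{consequences}
Let $\A$ satisfy the assumptions of Theorem~\ref{special-thm} or of
Theorem~\ref{generic-thm}.
Set $s=1$ in the first case and $s=t^a$ in the second one.
Then $s\id_\A$ factorizes through a bimodule $\K$ of length at
most~$\ell$.

\begin{thm}\label{enough}
\textup{(a)} If the classes $z_1$,~\dots, $z_\ell\in\HH^*(\A)$ act by
zero on\/~$\P$, then $sz_1\dotsm z_\ell=0$ in\/ $\HH^*(\A)$.
\par\textup{(b)} For every left module\/ $\M$, the endomorphism
$s\id_\M$ factorizes through an iterated extension of $\ell$ modules of
the form\/ $\P\ot\C$, where\/ $\C$ is a complex of free contramodules.
\par\textup{(c)} Let\/ $\M$ be a bimodule.
If $r\in\R$ is homotopic to zero on the complex\/ $\Q\ot_\A\M\ot_\A\P$,
then $s^2r^{\ell^2}$ is homotopic to zero on\/~$\M$.
\par\textup{(d)} The multiplication by~$s$ on the Hochschild chain
complex $C_*(\A,\A)$ factorizes, up to homotopy, through an iterated
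extension of $\ell$ direct sums of shifts of\/ $\Q\ot_\A\P$.
\end{thm}

\begin{proof}
We use the standard ``ghost'' argument.
Let $X'\rarrow X\rarrow X''$ be a distinguished triangle, and let $z'$
and $z''$ be natural transformations of the identity functor vanishing
on $X'$ and $X''$, respectively.
Then $z''_X$ factorizes through $X'\rarrow X$, so $z'z''$ vanishes
on~$X$.

Part~(a): a class $z\in\HH^*(\A)$ acts on $\P\bt\Q$ through its action
on~$\P$.
So each $z_i$ vanishes on all direct sums of shifts of $\P\bt\Q$, and
$z_1\dotsm z_\ell$ vanishes on~$\K$.
By naturality, $sz_1\dotsm z_\ell$ vanishes on~$\A$.

Part~(b): apply the functor ${-}\ot_\A\M$ to the factorization of
$s\id_\A$, and notice that $(\P\bt\Q)\ot_\A\M=\P\ot(\Q\ot_\A\M)$.

Part~(c): the endomorphism $s^2\id_\M$ factorizes through
$\K\ot_\A\M\ot_\A\K$.
This is an iterated extension of $\ell^2$ direct sums of shifts of
$\P\ot(\Q\ot_\A\M\ot_\A\P)\ot\Q$, and $r$ vanishes on each of them.

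Part~(d): apply the functor $C_*(\A,{-})$, which takes $\P\bt\Q$ to
$\Q\ot_\A\P$.
\end{proof}

\begin{cor}\label{criterion}
Let $H^i(A)=0$ for $i\gg0$.
Assume either that $A$ is smooth and $t\in\R$ is any homogeneous
element, or that\/ $\R$ is $t$-adic and\/ $\A$ is smooth away
from~$t$.
Then the following conditions are equivalent:
\par\textup{(a)} the generic fiber\/ $\sD(\A)[t^{-1}]$ is nonzero;
\par\textup{(b)} $\Ext^*(\P,\P)[t^{-1}]\ne0$;
\par\textup{(c)} $\HH^*(\A)[t^{-1}]\ne0$.
\par\noindent
They hold whenever\/ $\HH_*(\A)[t^{-1}]\ne0$.
\end{cor}

\begin{proof}
Clearly, (b) implies~(a).
If $t^n=0$ in $\HH^*(\A)$, then $t^n$ is homotopic to zero on
the diagonal bimodule, hence on every module and on $C_*(\A,\A)$.
This shows that (a) implies~(c), and proves the last assertion.
If $t^n$ acts by zero on~$\P$, then $st^{n\ell}=0$ in $\HH^*(\A)$ by
Theorem~\ref{enough}(a).
So (c) implies~(b).
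\end{proof}

Over a discrete valuation ring, the dichotomy is visible already on
compact objects, although each one of them is torsion.

\begin{cor}
Let\/ $\R$ be a complete discrete valuation ring, placed in degree~$0$,
with a uniformizer~$t$ and the residue field~$k$.
In the situation of Corollary~\textup{\ref{criterion}}, assume that
$H^*(A)$ has at most countable dimension.
Then a single power of~$t$ kills all the compact objects of
the semiderived category if and only if\/ $\HH^*(\A)$ is torsion.
\end{cor}

\begin{proof}
The ``if'' part is clear.
According to~\cite[Theorem~5.3.3 and Section~7.3]{Pweak}, the category
$\sD(\A)$ has a compact generator $G$ such that $\Ext^*(G,\M)$ is
the cohomology of the special fiber of~$\M$.
In the torsion model of the semiderived category, $G$ is the free
module over the special fiber, with $t$ acting by zero.
Its derived reduction modulo~$t$ is therefore an extension of two
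shifts of that free module.
So $\Ext^*(G,G)$ has at most countable dimension.
So does $\Ext^*(G,\P)=H^*(P)$, by the construction of~$P$.

Identify $\sD(\A)$ with the derived category of the DG-algebra
$\End(G)$, as in~\cite{Kel}.
By the above, $\P$ has a semifree resolution with countably many cells.
Hence it is a homotopy colimit of a sequence of compact objects~$X_j$,
that is, the cone of an endomorphism of $\bigoplus_jX_j$.
If $t^n$ kills all the compact objects, then $t^{2n}$ kills~$\P$, and
Corollary~\ref{criterion} applies.
\end{proof}

\subsection{Nontorsion Hochschild cohomology}\label{nontorsion-sect}
The Hochschild cohomology can be torsion even when $A$ is smooth and
connective.
An example is the free algebra on one generator $y$ of degree~$-1$ with
$dy=t$.
Here are two general cases in which this does not happen.

\begin{prop}\label{no-negative}
Let $A$ be smooth, with $H^*(A)\ne0$ and\/ $\HH^{<0}(A)=0$.
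Then the map\/ $\R\rarrow\HH^*(\A)$ is injective.
If, in addition, $H^i(A)=0$ for $i\gg0$, then the kernel of\/
$\R\rarrow\Ext^*(\P,\P)$ is a nilpotent ideal.
\end{prop}

\begin{proof}
The basis of $\A$ splits a Hochschild cochain into components of
various \emph{$A$-degrees}, computed by ignoring the degrees of
the coefficients.
As $\R$ is concentrated in nonpositive degrees, the Hochschild
differential raises the $A$-degree by at least~$1$.
Since $A$ is smooth, the cohomology of $C^*(A,A\ot_kV_j)$ is
$\HH^*(A)\ot_kV_j$.

Suppose that $r\cdot1=d\xi$ with $r\in\I_n\setminus\I_{n+1}$, and let
$\xi^-$ be the part of $\xi$ of negative $A$-degree.
The components of $d\xi$ of $A$-degree $\le0$ depend only on~$\xi^-$.
So if $\xi^-$ vanishes modulo $\I_j$ for some $j<n$, then its image in
$C^*(A,A\ot_kV_j)$ is a cocycle, and hence a coboundary.
Subtracting a coboundary from~$\xi$, we can make $\xi^-$ vanish
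modulo~$\I_{j+1}$.

Thus we may assume that $\xi^-$ vanishes modulo~$\I_n$.
Then $1\ot r$ is a coboundary in $C^*(A,A\ot_kV_n)$, which is
impossible, since $1\ne0$ in $\HH^0(A)$ and $r\ne0$ in~$V_n$.
The second assertion follows from the first one and
Theorem~\ref{enough}(a).
\end{proof}

\begin{prop}
Let $k$ have characteristic~$0$, and let $A$ be smooth and proper with\/
$\HH_*(A)\ne0$.
Then every weakly curved algebra over\/ $\R=k[[t]]$, $\deg t=0$, with
the special fiber $A$ has a nonzero generic fiber.
\end{prop}

\begin{proof}
By Corollary~\ref{criterion}, it suffices to show that $\HH_*(\A)$ is
not torsion.
The space $\HH_*(A)$ is finite-dimensional.
By homological perturbation, the completed negative cyclic complex of
$\A$ is homotopy equivalent to a complex $N$ whose underlying graded
$\R[u]$-module is $\HH_*(A)\ot_k\R[u]$, where $\deg u=2$.

If $\HH_*(\A)=H^*(N/uN)$ is torsion, then so is $H^*(N)$, since $N$ is
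bounded below.
The periodic cyclic homology groups $H^i(N[u^{-1}])$ are then finitely
generated torsion $\R$-modules.
They carry Getzler's Gauss--Manin connection~\cite{Get}
(see~\cite[Section~2.6]{GS} for the curved case), so they vanish.
Reducing modulo~$t$, we see that the periodic cyclic homology of $A$
vanishes.
This contradicts Kaledin's degeneration theorem~\cite{Kal}, according
to which its dimension, as a $\Z/2$-graded space, equals that of
$\HH_*(A)$.
\end{proof}

\section{$\Z/2$-Graded Deformations and the Potential}

In this section the coefficient ring $\R$ is concentrated in
degree~$0$.
The algebra $A$ is a finite-dimensional smooth $\Z$-graded
\Ainfty-algebra over~$k$ which is \emph{connected}, in the sense that
$\HH^{<0}(A)=0$ and $\HH^0(A)=k$.
For example, one can take a minimal model of the endomorphism algebra
of a generator of the derived category of a geometrically connected
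smooth projective variety.

\subsection{Removing the components of low degree}
We define $\Z/2$-graded weakly curved algebras and their modules as in
Section~\ref{modules-sect}, reading all degrees modulo~$2$.
Let $\A$ be such an algebra with the special fiber~$A$.

For $\lambda\in\I_1$, denote by $\A_\lambda$ the same algebra with
the curvature $m_0-\lambda\cdot1$.
Its modules are called $\A$-modules \emph{with the potential}~$\lambda$.
The category of bimodules over $\A_\lambda$ does not depend
on~$\lambda$.

The structure cochain of $\A$ is a sum $m=\sum_jm^{(j)}$ of components
of even $A$-degrees~$j$, with finitely many nonzero components in each
arity.
For $j\ne2$, the cochain $m^{(j)}$ is normalized and vanishes
modulo~$\I_1$.

\begin{lem}\label{gauge}
There is $\lambda\in\I_1$ such that\/ $\A_\lambda$ is isomorphic, as
a strictly unital weakly curved \Ainfty-algebra, to an algebra with
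$m^{(j)}=0$ for all $j\le0$.
\end{lem}

\begin{proof}
Suppose that all $m^{(j)}$ with $j\le0$ vanish modulo~$\I_n$; this
holds for $n=1$.
Fix $j\le0$, and consider the component of $A$-degree $j+1$ of
the \Ainfty-equation $m\circ m=0$.
Its terms are $m^{(i)}\circ m^{(i')}$ with $i+i'=j+2$.
If neither index equals~$2$, then one of them is nonpositive, and
the term vanishes modulo $\I_1\I_n\subset\I_{n+1}$.
So the image of $m^{(j)}$ in $C^j(A,A\ot_kV_n)$ is a cocycle.

Since $A$ is smooth and connected, this cocycle is a coboundary for
$j<0$, and the sum of a coboundary and a scalar for $j=0$.
Lift the scalar to an element $\lambda_n\in\I_n$.
Lift the sum over $j$ of the primitives to an odd normalized cochain
$\eta_n$ with the coefficients in~$\I_n$.
Subtract $\lambda_n$ from the curvature, and transport the structure
along the \Ainfty-isomorphism $\id\pm\eta_n$.
Modulo~$\I_{n+1}$, and for the appropriate sign, this replaces $m$ with
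$m-\lambda_n-d\eta_n$.
So the new components with $j\le0$ vanish modulo~$\I_{n+1}$.

The composition of these isomorphisms converges, and so does the sum
$\lambda=\sum_n\lambda_n$.
\end{proof}

\subsection{Existence and uniqueness of the potential}
Now we can reduce to the $\Z$-graded case.

\begin{thm}\label{potential-thm}
There is an integer~$\ell$, depending only on~$A$, with the following
property.
For every\/ $\Z/2$-graded weakly curved algebra\/ $\A$ with the special
fiber~$A$, there are an element $\lambda\in\I_1$, a left\/
$\A_\lambda$-module\/ $\P$, and a right\/ $\A_\lambda$-module\/ $\Q$
such that
\par\textup{(a)} the diagonal bimodule is a direct summand of
an iterated extension of $\ell$ direct sums of shifts of\/ $\P\bt\Q$;
\par\textup{(b)} the $\ell$-th power of the kernel of\/
$\R\rarrow\Ext^*(\P,\P)$ is zero;
\par\textup{(c)} for every $\mu\in\I_1$, the element
$(\lambda-\mu)^\ell$ acts by zero on\/ $\sD(\A_\mu)$.
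\par\noindent
In particular, if\/ $\R$ is a domain, then $\lambda$ is the only
potential in\/ $\I_1$ for which the category of modules remains nonzero
over the field of fractions.
\end{thm}

\begin{proof}
Take $\lambda$ from Lemma~\ref{gauge}.
An isomorphism of weakly curved algebras identifies the categories of
modules and bimodules, the diagonal bimodules, and the external tensor
products.
So we may assume that $\A_\lambda$ has $m^{(j)}=0$ for $j\le0$.

Consider the coefficient ring $\R[v]$ with $\deg v=-2$ and the ideals
$\I_n[v]$.
The cochain $\sum_{j\ge2}v^{(j-2)/2}m^{(j)}$ defines a $\Z$-graded
weakly curved algebra over $\R[v]$ with the special fiber~$A$.
Setting $v=1$ gives back~$\A_\lambda$.
On modules and bimodules, this specialization is performed modulo each
$\I_n$ and followed by the passage to the limit.
It is a DG-functor preserving direct sums and external tensor products.
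So part~(a) follows from Theorem~\ref{special-thm} applied over~$\R[v]$.

The Hochschild differential of $\A_\lambda$ raises the $A$-degree by at
least~$1$.
So the proof of Proposition~\ref{no-negative} applies without change,
and the map $\R\rarrow\HH^*(\A)$ is injective.
Now (b) follows from~(a), as in Theorem~\ref{enough}(a).

Part~(c): let $\M$ be a left $\A_\mu$-module.
Tensoring~(a) with $\M$ shows that $\M$ is a direct summand of
an iterated extension of $\ell$ direct sums of shifts of $\P\ot\C$,
where $\C=\Q\ot\T\ot\M$.
The differential on $\C$ satisfies $d^2=\pm(\lambda-\mu)$.
Let $h$ be the part of $d$ acting from the odd component of $\C$ to
the even one.
Then $dh+hd=d^2$, so $\id\ot h$ is a null-homotopy for
$\pm(\lambda-\mu)$ on $\P\ot\C$.
By the ghost argument, $(\lambda-\mu)^\ell$ vanishes on~$\M$.
\end{proof}

\begin{ex}
Let $A=k$, and let $\A=\R$ have the curvature $h\in\I_1$.
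Then $\lambda=h$.
The $\A_\mu$-modules are the matrix factorizations of $\pm(h-\mu)$, so
they are all killed by $h-\mu$, while $\HH^*(\A_\mu)=\R$ for
every~$\mu$.
Thus Corollary~\ref{criterion} fails in the $\Z/2$-graded case unless
the potential is adjusted.
Taking $\R=k[q]$ with $\deg q=2$ and $h=q$, one sees that it also fails
for $\Z$-graded algebras over rings with elements of positive degree.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ab}
M.~Abouzaid.
A geometric criterion for generating the Fukaya category.
\textit{Publ.\ Math.\ IH\'ES} \textbf{112}, p.~191--240, 2010.

\bibitem{AFOOO}
M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta, K.~Ono.
Quantum cohomology and split generation in Lagrangian Floer theory.
Electronic preprint \texttt{arXiv:2606.12257}.

\bibitem{BKP}
A.~Blanc, L.~Katzarkov, P.~Pandit.
Generators in formal deformations of categories.
\textit{Compositio Math.}\ \textbf{154}, p.~2055--2089, 2018.
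\texttt{arXiv:1705.00655}

\bibitem{Bon}
M.~V.~Bondarko.
Weight structures vs.\ t-structures; weight filtrations, spectral
sequences, and complexes (for motives and in general).
\textit{Journ.\ of K-Theory} \textbf{6}, p.~387--504, 2010.

\bibitem{Cho}
C.-H.~Cho.
On the obstructed Lagrangian Floer theory.
\textit{Advances in Math.}\ \textbf{229}, p.~804--853, 2012.

\bibitem{FOOO}
K.~Fukaya, Y.-G.~Oh, H.~Ohta, K.~Ono.
Lagrangian intersection Floer theory: anomaly and obstruction.
AMS/IP Studies in Advanced Math., vol.~46, 2009.

\bibitem{GS}
S.~Ganatra, N.~Sheridan.
The cyclic open--closed map and variations of Hodge structures.
Electronic preprint \texttt{arXiv:2511.04498}.

\bibitem{GLV}
F.~Genovese, W.~Lowen, M.~Van den Bergh.
t-structures and twisted complexes on derived injectives.
\textit{Advances in Math.}\ \textbf{387}, 2021.

\bibitem{Get}
E.~Getzler.
Cartan homotopy formulas and the Gauss--Manin connection in cyclic
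homology.
\textit{Israel Math.\ Conf.\ Proc.}\ \textbf{7}, p.~65--78, 1993.

\bibitem{HMS}
D.~Huybrechts, E.~Macr\`\i, P.~Stellari.
Formal deformations and their categorical general fibre.
\textit{Comment.\ Math.\ Helv.}\ \textbf{86}, p.~41--71, 2011.

\bibitem{Kal}
D.~Kaledin.
Spectral sequences for cyclic homology.
In: Algebra, geometry, and physics in the 21st century,
\textit{Progress in Math.}\ \textbf{324}, p.~99--129, 2017.

\bibitem{Kel}
B.~Keller.
Deriving DG categories.
\textit{Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4)} \textbf{27},
p.~63--102, 1994.

\bibitem{KLN}
B.~Keller, W.~Lowen, P.~Nicol\'as.
On the (non)vanishing of some ``derived'' categories of curved dg
algebras.
\textit{Journ.\ of Pure and Appl.\ Algebra} \textbf{214},
p.~1271--1284, 2010.

\bibitem{Lef}
K.~Lef\`evre-Hasegawa.
Sur les \Ainfty-cat\'egories.
Th\`ese de doctorat, Universit\'e Paris~7, 2003.
\texttt{arXiv:math.CT/0310337}

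\bibitem{LL}
A.~Lehmann, W.~Lowen.
Filtered derived categories of curved deformations.
Electronic preprint \texttt{arXiv:2402.08660}.

\bibitem{LV}
W.~Lowen, M.~Van den Bergh.
The curvature problem for formal and infinitesimal deformations.
Electronic preprint \texttt{arXiv:1505.03698}.

\bibitem{Lur}
J.~Lurie.
Derived algebraic geometry~X: formal moduli problems.
Preprint, 2011.

\bibitem{Pau}
D.~Pauksztello.
A note on compactly generated co-t-structures.
\textit{Communications in Algebra} \textbf{40}, p.~386--394, 2012.

\bibitem{PP}
A.~Polishchuk, L.~Positselski.
Hochschild (co)homology of the second kind~I.
\textit{Transactions of the American Math.\ Society} \textbf{364},
p.~5311--5368, 2012.

\bibitem{Pkoszul}
L.~Positselski.
Two kinds of derived categories, Koszul duality, and
comodule-contramodule correspondence.
\textit{Memoirs of the American Math.\ Society} \textbf{212}, \#996,
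2011.

\bibitem{Pweak}
L.~Positselski.
Weakly curved \Ainfty-algebras over a topological local ring.
\textit{M\'emoires de la Soc.\ Math.\ de France} \textbf{159}, 2018.
\texttt{arXiv:1202.2697}

\bibitem{She}
N.~Sheridan.
Formulae in noncommutative Hodge theory.
\textit{Journ.\ of Homotopy and Related Structures} \textbf{15},
p.~249--299, 2020.
\texttt{arXiv:1510.03795}

\bibitem{Shk}
D.~Shklyarov.
Hirzebruch--Riemann--Roch-type formula for DG algebras.
\textit{Proceedings of the London Math.\ Society} \textbf{106},
p.~1--32, 2013.

\end{thebibliography}
\end{document}
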